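\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}

\newcommand{\term}{\textbf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dec}{dec}

\title{Coanalytic Hamel bases and two-point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller showed that if $V=L$ then there are a coanalytic Hamel basis and a coanalytic subset of the plane meeting every line in exactly two points. We study whether such sets can exist when the continuum hypothesis fails. First, we prove in $\ZFC$ that a coanalytic Hamel basis exists if and only if a $\bSigma^1_2$ one does, and likewise for transcendence bases. As a corollary, both exist in the iterated Sacks model. Next, we prove that there is a $\Pi^1_1$ two-point set in every extension of $L$ with the Laver property, so that the existence of such a set puts no bound on the continuum. All of the sets we construct contain perfect sets, which answers a question of Vidny\'anszky. The proofs adapt the Borel witness coding method of Arant, Kechris and Lutz.
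\end{abstract}

\bigskip

\noindent{\bf (A)} Among the oldest objects built by transfinite recursion on the reals are the following two.

\begin{definition}
A \term{Hamel basis} is a basis for $\R$ as a vector space over $\Q$. A \term{two-point set} is a subset of $\R^2$ which meets every line in exactly two points.
\end{definition}

How simple can such sets be? No Hamel basis is analytic, and it is an old open problem whether a two-point set can be Borel (see \cite{problems}). One level higher, Miller \cite{miller} proved that if $V=L$ then both objects can be $\Pi^1_1$.

The sets produced by Miller's method contain no perfect set. (Perfect sets are always assumed nonempty.) This is a serious limitation, because of the following theorem; see \cite[Theorem 25.23]{jech}.

\begin{theorem}[Mansfield, Solovay]
\label{thm:ms}
A $\Sigma^1_2(a)$ set of reals with no perfect subset is contained in $L[a]$.
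\end{theorem}

If a Hamel basis or a two-point set is contained in $L[a]$, then so is every real, and $\CH$ holds. So a coanalytic example in a model of $\lnot\CH$ has to contain a perfect set. Vidny\'anszky \cite{vidnyanszky}, who turned Miller's method into a general theorem, asked whether it is consistent that a coanalytic Hamel basis or two-point set contains a perfect set at all. The goal of this paper is to answer his question positively for both objects, and to show that neither of them requires $\CH$.

\medskip\noindent
{\bf (B)} Miller also constructed several other coanalytic sets in $L$. We summarize what has been learned about these examples outside of $L$.

\begin{enumerate}[(i)]
\item For maximal almost disjoint families, T\"ornquist \cite{tornquist} showed that a $\Sigma^1_2$ example yields a $\Pi^1_1$ example. Brendle and Khomskii \cite{bk} built a coanalytic example out of perfect sets in a model with $\mathfrak{b}>\aleph_1$.
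\item For maximal independent families, Brendle, Fischer and Khomskii \cite{bfk} proved the same transfer from $\Sigma^1_2$ to $\Pi^1_1$.
\item For Hamel bases, Ciesielski and Pawlikowski \cite{cp} showed that in the iterated Sacks model some basis is a union of $\aleph_1$ perfect sets. Schilhan \cite{schilhan} obtained a $\bDelta^1_2$ basis in that model, which to our knowledge is the best previous bound with $\lnot\CH$.
\item For two-point sets, we know of no earlier coanalytic example in a model where the reals are not contained in some $L[a]$.
\end{enumerate}

In (i) and (ii), each member of the family is rewritten so that it carries a witness to its own membership. Our objects leave less room for rewriting. An element of a basis can only be moved by elements of the span of the others, and a point of a two-point set is constrained by every line through it.

The way around this comes from the work of Arant, Kechris and Lutz \cite{akl} on Borel graphable equivalence relations. In their terminology, an equivalence relation has the \term{Borel coding property} if a single Borel function can read any prescribed real off a suitable member of any given class. It has the \term{Borel witness coding property} if the function also recovers a witness that this member is equivalent to the point one started from. They use such codings to remove an existential quantifier from a definition. Two features of their approach matter here. The decoding function may use a fixed parameter which the coded point knows nothing about, and a suitable parameter may exist precisely because some real is not constructible. For us the equivalence classes will be cosets, and the parameter will be a perfect set supplied by Theorem~\ref{thm:ms}.

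\medskip\noindent
{\bf (C)} The paper is organized as follows. We work in $\ZFC$ throughout. In Section~\ref{sec:cosets}, we prove a coding lemma for the cosets of the span of a perfect independent set.

In Section~\ref{sec:bases}, we use this lemma to show that a $\bSigma^1_2$ Hamel basis can always be replaced by a coanalytic one which contains a perfect set (Theorem~\ref{thm:bases}). The same proof works for transcendence bases. Combined with Schilhan's theorem, this gives coanalytic bases of both kinds with $2^{\aleph_0}=\aleph_2$.

In Section~\ref{sec:slim}, we study subfields of $\R$ which are countable unions of compact sets of dimension zero. In Section~\ref{sec:twopoint}, we use these fields to build a $\Pi^1_1$ two-point set containing a perfect set, assuming that every real lies in such a compact set coded in $L$ (Theorem~\ref{thm:twopoint}). This covers the Sacks, Miller, Laver and Mathias models, as well as models with arbitrarily large continuum. We do not settle whether a two-point set can be Borel.

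An appendix collects the standard facts about $L[a]$ which are needed in Section~\ref{sec:twopoint}.


\section{Coding into cosets}
\label{sec:cosets}

Let $P\subseteq\R$ be a perfect set which is linearly independent over $\Q$. We will show that any information can be written into any real by adding an element of $P$ to it. This is closely related to results of Erd\H{o}s, Kunen and Mauldin \cite{ekm} and of Hou \cite{hou} on additive complements of perfect sets. Independence allows a short direct proof.

Write $\|x\|$ for the distance from $x$ to the nearest integer. We will use Kronecker's theorem: if $p_1,\dots,p_k$ are linearly independent over $\Q$, then the points $(\lambda p_1,\dots,\lambda p_k)$, for $\lambda\in\R$, are dense in $(\R/\mathbb{Z})^k$.

\begin{lemma}
\label{lemma:coding}
Suppose $P\subseteq\R$ is compact, perfect and linearly independent over $\Q$. Then there are Borel functions $f\colon\R\to\Cantor$ and $\pi\colon\R\times\Cantor\to P$ such that for all $x$ and $z$,
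\[
f(x+\pi(x,z))=z.
\]
\end{lemma}

\begin{proof}
The $n^\text{th}$ bit will be stored in the fractional part of $\lambda_ny$, for a suitable real $\lambda_n$.

\medskip\noindent\textit{The construction.}
We choose reals $\lambda_n$ and compact perfect sets $P_s$, for $s\in4^{<\N}$, with $P_\varnothing=P$. For $s\in4^n$ and $j<4$, the set $P_{sj}$ will be a subset of $P_s$ of diameter at most $2^{-n}$ such that
\[
\|\lambda_np-j/4\|<1/8\qquad\text{for all }p\in P_{sj}.
\]
Suppose $P_s$ is defined for all $s\in4^n$. Pick pairwise distinct points $p_{sj}\in P_s$, one for each $s\in4^n$ and $j<4$. They are linearly independent, so Kronecker's theorem gives $\lambda_n$ with $\|\lambda_np_{sj}-j/4\|<1/8$ for all $s$ and $j$. Let $P_{sj}$ be the closure of the intersection of $P_s$ with a small enough open interval around $p_{sj}$.

Set $f(y)(n)=0$ if the fractional part of $\lambda_ny$ is less than $1/2$, and $f(y)(n)=1$ otherwise. Given $x$ and $z$, let $j_n$ be the least $j<4$ such that
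\[
\|\lambda_nx+j/4-(1/4+z(n)/2)\|\leq1/8.
\]
There is such a $j$, since every real is within $1/8$ of a multiple of $1/4$. Let $\pi(x,z)$ be the unique point of $\bigcap_nP_{j_0\dots j_n}$.

\medskip\noindent\textit{Verification.}
Both functions are Borel. If $y=x+\pi(x,z)$, then adding the two displayed inequalities gives $\|\lambda_ny-(1/4+z(n)/2)\|<1/4$. So the fractional part of $\lambda_ny$ lies in $(0,1/2)$ when $z(n)=0$, and in $(1/2,1)$ when $z(n)=1$.
\end{proof}

If we let $z$ include a code for $x$, then $f(y)$ also tells us which element of $P$ was added. Thus the coset relation of the span of $P$ has the Borel witness coding property of \cite{akl}.


\section{Hamel bases and transcendence bases}
\label{sec:bases}

We treat linear and algebraic independence together. For $A\subseteq\R$, let $\cl(A)$ denote either the $\Q$-span of $A$ or the set of reals algebraic over $\Q(A)$. The words \term{independent} and \term{basis} refer to whichever choice has been made. In both cases, $\cl(A)$ is an additive group, and independent sets are linearly independent over $\Q$.

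\begin{theorem}
\label{thm:bases}
For Hamel bases, and also for transcendence bases of $\R$ over $\Q$, the following are equivalent.
\begin{enumerate}[(1)]
\item There is a $\bSigma^1_2$ basis.
\item There is a coanalytic basis.
\item There is a coanalytic basis which contains a perfect set.
\end{enumerate}
\end{theorem}

Only $(1)\Rightarrow(3)$ needs proof, and it follows from Propositions~\ref{prop:perfect} and~\ref{prop:thin} below. Before giving them, we draw the main consequence.

\begin{theorem}[Schilhan \cite{schilhan}]
\label{thm:schilhan}
In the extension of $L$ by the countable support iteration of Sacks forcing of length $\omega_2$, every analytic hypergraph on a Polish space has a $\bDelta^1_2$ maximal independent set.
\end{theorem}

\begin{corollary}
It is consistent with $2^{\aleph_0}=\aleph_2$ that there are a coanalytic Hamel basis and a coanalytic transcendence basis, each containing a perfect set.
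\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:schilhan} to the Polish space $\R\setminus\cl(\varnothing)$, taking the finite dependent sets as hyperedges. A maximal independent set is a basis, so Theorem~\ref{thm:bases} applies.
\end{proof}

\subsection{When the basis contains a perfect set}

The idea is to keep the perfect set fixed and use it to write a membership witness into every other element of the basis.

\begin{proposition}
\label{prop:perfect}
If a $\bSigma^1_2$ basis contains a compact perfect set $P$, then there is a coanalytic basis containing $P$.
\end{proposition}

\begin{proof}
Let $B\supseteq P$ be the given basis and put $A=B\setminus P$. Since $A$ is $\bSigma^1_2$, Kond\^o's uniformization theorem \cite[36.14]{kechris} gives a function $u\colon A\to\Cantor$ whose graph $U$ is coanalytic. Fix a Borel bijection $(b,w)\mapsto\langle b,w\rangle$ from $\R\times\Cantor$ onto $\Cantor$, and let $f,\pi$ be as in Lemma~\ref{lemma:coding}. For $b\in A$, set
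\[
b^*=b+\pi(b,\langle b,u(b)\rangle),
\]
and for $D\subseteq A$ write $D^*=\{b^*:b\in D\}$. We claim that $P\cup A^*$ is as required.

Since $f(b^*)=\langle b,u(b)\rangle$, the map $b\mapsto b^*$ is injective. Since $b^*-b\in P$, we have
\[
\cl(P\cup D^*)=\cl(P\cup D)\qquad\text{for every }D\subseteq A.
\]
Taking $D=A$ shows that $\cl(P\cup A^*)=\R$. Now take $D=A\setminus\{b\}$. If $b^*$ belonged to $\cl(P\cup D^*)$, then $b$ would belong to $\cl(P\cup D)$, which is impossible. So $A^*$ is independent over $P$. As $P$ is itself independent, $P\cup A^*$ is a basis.

Finally, given $y\in\R$, let $(b_y,w_y)$ be the pair with $\langle b_y,w_y\rangle=f(y)$. This pair is a Borel function of $y$, and
\[
y\in A^*\iff(b_y,w_y)\in U\ \text{ and }\ y=b_y+\pi(b_y,f(y)).
\]
Hence $A^*$ is coanalytic.
\end{proof}

\subsection{When the basis contains no perfect set}

In this case there is a definable wellordering of the reals, and we can start again with a better basis.

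\begin{proposition}
\label{prop:thin}
If there is a $\bSigma^1_2$ basis with no perfect subset, then there is also a $\bSigma^1_2$ basis which contains a compact perfect set.
\end{proposition}

\begin{proof}
Say the given basis is $\Sigma^1_2(a)$. By Theorem~\ref{thm:ms} it is contained in $L[a]$, and hence so is its closure, $\R$. Let $\prec$ be the canonical wellordering of the reals of $L[a]$. Its proper initial segments are countable, and the relation ``$e$ codes an enumeration of $\{y:y\prec x\}$'' is $\Sigma^1_2(a)$.

Take an algebraically independent Cantor set $P\subseteq\R$ (see \cite[19.2]{kechris}) and let
\[
B=P\cup\bigl\{x:x\notin\cl(P\cup\{y:y\prec x\})\bigr\}.
\]
This is the usual greedy extension of $P$ to a basis. The statement that $x$ is not in the closure of $P$ together with the reals enumerated by $e$ is coanalytic in $(x,e)$. So $B$ is $\bSigma^1_2$.
\end{proof}

The decoding function in Proposition~\ref{prop:perfect} depends on $P$, so our basis is only $\Pi^1_1$ in a parameter. We do not know whether this can be avoided, or how large the continuum can be.

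\begin{question}
Does a lightface $\Sigma^1_2$ Hamel basis yield a lightface $\Pi^1_1$ Hamel basis? Is a coanalytic Hamel basis consistent with $2^{\aleph_0}>\aleph_2$?
\end{question}


\section{Slim sets and their fields}
\label{sec:slim}

In the classical construction of a two-point set, one handles a single line at each stage. We will have only $\aleph_1$ stages, so we must handle a perfect set of lines at once while leaving room to continue. This section introduces the notion of smallness which makes that possible. Arguments relating dimension to subfields of $\R$ are well known; see, for example, \cite{em}.

For bounded $K\subseteq\R^d$, let $N(K,\delta)$ be the least number of sets of diameter at most $\delta$ needed to cover $K$.

\begin{definition}
A compact set $K\subseteq\R^d$ is \term{slim} if it has upper box dimension zero. That is, for every $\epsilon>0$ we have $N(K,\delta)\leq\delta^{-\epsilon}$ for all small enough $\delta$.
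\end{definition}

Slimness is preserved by closed subsets, finite products and Lipschitz images. The \term{code} of a compact set $K\subseteq\R$ is the set of rational open intervals which meet it, viewed as an element of $\Cantor$. Being the code of a slim set is an arithmetical property, and $x\in K$ is arithmetical in $x$ and the code of $K$.

Call a nonempty set $M\subseteq\Cantor$ \term{arithmetically closed} if it contains everything arithmetical in finitely many of its elements. For such $M$, let $F_M$ be the union of all slim subsets of $\R$ whose codes are in $M$.

\begin{lemma}
\label{lemma:field}
$F_M$ is a subfield of $\R$.
\end{lemma}

\begin{proof}
It contains $1$. If $K$ and $K'$ are slim and $n\geq1$, then $K-K'$, $K\cdot K'$ and $\{1/x:x\in K,\ |x|\geq1/n\}$ are Lipschitz images of slim sets. Their codes are arithmetical in the codes of $K$ and $K'$.
\end{proof}

We next set up a second way of coding into cosets, this time with no parameter. We reserve the square positions of a ternary expansion for messages. Let
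\[
C=\Bigl\{\sum_{k\geq1}d_k3^{-k}:d_k\in\{0,1\},\text{ and }d_k=0\text{ whenever $k$ is a square}\Bigr\}.
\]
For $z\in\Cantor$, let $\sigma(z)=\sum_{n\geq0}z(n)3^{-(n+1)^2}$. For $t\in\R$, define $\dec(t)\in\Cantor$ by setting $\dec(t)(n)=1$ just when $\lfloor3^{(n+1)^2}t\rfloor\equiv1\pmod3$.

\begin{lemma}
\label{lemma:digits}
The following hold.
\begin{enumerate}[(1)]
\item $\dec(\sigma(z)+q)=z$ for all $z\in\Cantor$ and $q\in C$.
\item The range of $\sigma$ is contained in $F_M$ for every arithmetically closed $M$.
\item Every slim set has nowhere dense intersection with $C$, relative to $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\sigma(z)$ and $q$ use disjoint digit positions and only the digits $0$ and $1$. For (2), the range of $\sigma$ is compact, has an arithmetical code, and is covered by $2^{\sqrt{k}}$ intervals of length $3^{-k}$. For (3), consider the points of $C$ with given first $k_0$ digits. Among them are at least $2^{k-k_0-\sqrt{k}}$ points at mutual distance at least $3^{-k}$, for each $k\geq k_0$. So no slim set contains all of them.
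\end{proof}

Part (2) is what lets us use this coding freely. Adding $\sigma(z)$ to a real does not change the field which that real generates over $F_M$.

\begin{definition}
A set $P\subseteq\R$ is \term{free} over a subfield $F$ if $q\notin F(q',q'')$ whenever $q\in P$ and $q',q''\in P\setminus\{q\}$.
\end{definition}

We will use Mycielski's theorem \cite[19.1]{kechris}: if $D$ is meager in $C^3$, then there is a Cantor set $P\subseteq C$ such that no triple of distinct points of $P$ belongs to $D$.

\begin{lemma}
\label{lemma:free}
If $M$ is countable and arithmetically closed, then there is a slim perfect set $P\subseteq C$ which is free over $F_M$.
\end{lemma}

\begin{proof}
Let $D=\{(q',q'',q)\in C^3:q\in F_M(q',q'')\}$. This set is $\sigma$-compact, since $F_M$ is $\sigma$-compact and there are countably many rational functions over $\Q$.

Fix $q'$ and $q''$, and let $M'$ be the arithmetical closure of $M$ together with the codes of $\{q'\}$ and $\{q''\}$. By Lemma~\ref{lemma:field}, $F_M(q',q'')\subseteq F_{M'}$. As $M'$ is countable, Lemma~\ref{lemma:digits}(3) shows that the section of $D$ at $(q',q'')$ is meager in $C$. Therefore every compact subset of $D$ is nowhere dense in $C^3$, and $D$ is meager.

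Mycielski's theorem now gives a Cantor set $P_0\subseteq C$ with no triple of distinct points in $D$. It is free over $F_M$: if $q'=q''$, replace $q''$ by a third point of $P_0$, which only enlarges the field. The tree of ternary digit strings of $P_0$ has a perfect subtree with at most one splitting node on each level. The corresponding set $P\subseteq P_0$ satisfies $N(P,3^{-k})\leq k+1$, so it is slim.
\end{proof}

\begin{remark}
This proof only manipulates countable objects, so it goes through in $\ZFC^-$ (set theory without the power set axiom). The conclusion is a $\Pi^1_1$ property of the code of $P$ and an enumeration of $M$. Hence a code which satisfies it in a transitive model of $\ZFC^-$ satisfies it in $V$.
\end{remark}


\section{Two-point sets}
\label{sec:twopoint}

Our result on two-point sets is the following.

\begin{theorem}
\label{thm:twopoint}
Let $a\in\Cantor$, and suppose that every real belongs to a slim set whose code is in $L[a]$. Then there is a $\Pi^1_1(a)$ two-point set which contains a perfect set.
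\end{theorem}

Singletons are slim, so the hypothesis holds in $L$. To find other models, recall that $V$ has the \term{Laver property} over $L$ if, for every $g\colon\N\to\N$ bounded by a function in $L$, there is a sequence $(S_n)\in L$ with $|S_n|\leq2^n$ and $g(n)\in S_n$ for all $n$. Countable support iterations of Sacks, Miller, Laver and Mathias forcing have this property (see \cite[Chapters 6 and 7]{bj}). So does the countable support product of $\kappa$ copies of Sacks forcing. Over $L$, this product preserves cardinals, and it forces $2^{\aleph_0}=\kappa$ when $\kappa$ has uncountable cofinality \cite{baumgartner}.

\begin{corollary}
If $V$ has the Laver property over $L$, then there is a $\Pi^1_1$ two-point set. In particular, there is one in the Sacks, Miller, Laver and Mathias models over $L$, and its existence is consistent with the continuum being arbitrarily large.
\end{corollary}

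\begin{proof}
By translating, it is enough to cover each $x\in[0,1]$. Apply the Laver property to $g(n)=\lfloor2^{n^2}x\rfloor$. Then $x$ belongs to the compact set
\[
K=\bigcap_n\bigcup_{j\in S_n}\bigl[j2^{-n^2},(j+1)2^{-n^2}\bigr],
\]
whose code is in $L$. Since $N(K,2^{-n^2})\leq2^n$ for every $n$, the set $K$ is slim.
\end{proof}

The rest of this section proves Theorem~\ref{thm:twopoint}. Here is the plan. We write $\R$ as an increasing union of small fields. Each line is given two \emph{candidate} points, whose positions along it lie outside the first field over which the line is defined. This will ensure that a line passes through at most two candidates belonging to other lines. We then keep just enough of each line's own candidates to bring its total to two. Every candidate has the current stage written into its digits, and this is what makes the resulting set coanalytic.

Choosing points outside previously generated fields is a familiar device for two-point sets; see \cite{cks,bs}. Giving every requirement a candidate which encodes it, and then discarding the superfluous ones, is modeled on Horowitz and Shelah's construction of a Borel maximal eventually different family \cite{hs}.

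\subsection{The stages}

The appendix describes an increasing sequence $(M_\alpha)_{\alpha<\omega_1^{L[a]}}$ of countable transitive models of $\ZFC^-$, each a level of $L[a]$. It also defines $v_\alpha\in\Cantor$ to be the theory of $M_{\alpha+1}$, with a constant for $a$. We will use the following properties.

\begin{lemma}
\label{lemma:stages}
The following hold.
\begin{enumerate}[(1)]
\item Every real of $L[a]$ belongs to some $M_\alpha$.
\item $M_\alpha$ belongs to $M_{\alpha+1}$, is countable there, and is defined there by a formula which does not depend on $\alpha$.
\item The $v_\alpha$ are distinct, and $W=\{v_\alpha:\alpha<\omega_1^{L[a]}\}$ is $\Pi^1_1(a)$.
\item Uniformly from $v_\alpha$, one can compute an enumeration of $\Cantor\cap M_\alpha$, an enumeration of $\{v_\beta:\beta\leq\alpha\}$, and any element of $\Cantor$ defined in $M_{\alpha+1}$ by a given formula.
\end{enumerate}
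\end{lemma}

Let $F_\alpha$ be the field $F_M$ for $M=\Cantor\cap M_\alpha$. These fields increase with $\alpha$. By (1) and the hypothesis of the theorem, their union is $\R$.

Apply Lemma~\ref{lemma:free} inside $M_{\alpha+1}$ to the countable set $\Cantor\cap M_\alpha$, and take the $L[a]$-least code which works there. By the remark after that lemma, it codes a slim perfect set $P_\alpha\subseteq C$ which really is free over $F_\alpha$. Since the code is in $M_{\alpha+1}$, we have
\[
P_\alpha\subseteq F_{\alpha+1}.
\]
By (2) and (4), the code is uniformly computable from $v_\alpha$. Let $h_\alpha\colon\Cantor\to P_\alpha$ be the homeomorphism obtained by following the splitting nodes of the digit tree of $P_\alpha$.

\subsection{The candidates}

Parametrize a line $\ell$ by $\ell(t)=(t,mt+c)$ if it is not vertical, and by $\ell(t)=(c,t)$ if it is. We identify $\ell$ with its type and coefficients. Say that $\ell$ is \term{defined over} a field $F$ if these coefficients belong to $F$. We need two elementary facts. The line through two distinct points of $F^2$ is defined over $F$. If two distinct lines defined over $F$ meet, then they meet in a point of $F^2$.

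The \term{stage} of $\ell$, written $\alpha(\ell)$, is the least $\alpha$ such that $\ell$ is defined over $F_\alpha$. Fix an arithmetical coding of triples $(v,\ell,i)$ by elements $\langle v,\ell,i\rangle$ of $\Cantor$, from which the three components can be recovered arithmetically.

\begin{definition}
Let $\ell$ be a line of stage $\alpha$, and let $i\in\{0,1\}$. Put
\[
z(\ell,i)=\langle v_\alpha,\ell,i\rangle,\qquad
q(\ell,i)=h_\alpha(z(\ell,i)),\qquad
t(\ell,i)=\sigma(z(\ell,i))+q(\ell,i).
\]
The point $p(\ell,i)=\ell(t(\ell,i))$ is a \term{candidate} of stage $\alpha$. It is a \term{guest} of a line $\lambda$ if it lies on $\lambda$ and $\lambda\neq\ell$.
\end{definition}

One coordinate of $p(\ell,i)$ is $t(\ell,i)$. So Lemma~\ref{lemma:digits}(2) gives, for every field $F\supseteq F_{\alpha(\ell)}$,
\begin{equation}
\label{eq:field}
p(\ell,i)\in F^2\iff q(\ell,i)\in F.
\end{equation}

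\begin{lemma}
\label{lemma:guests}
The following hold.
\begin{enumerate}[(1)]
\item If $p(\ell,i)$ is a guest of $\lambda$, then $\alpha(\ell)<\alpha(\lambda)$.
\item The map $(\ell,i)\mapsto p(\ell,i)$ is injective.
\item Every line has at most two guests.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha=\alpha(\ell)$. If $\alpha(\lambda)\leq\alpha$, then both lines are defined over $F_\alpha$, so $p(\ell,i)\in F_\alpha^2$. By \eqref{eq:field}, $q(\ell,i)\in F_\alpha$. This contradicts the freeness of $P_\alpha$.

(2) Suppose $p(\ell,i)=p(\ell',i')$. If $\ell\neq\ell'$, then (1) says that each of the two lines has smaller stage than the other. So $\ell=\ell'$. Then $t(\ell,i)=t(\ell,i')$, and applying $\dec$ gives $i=i'$.

(3) Suppose $p_j=p(\ell_j,i_j)$, for $j=1,2,3$, are distinct guests of $\lambda$. Number them so that $\alpha=\alpha(\ell_3)$ is the largest of their stages. Write $q_j=q(\ell_j,i_j)$ and $F=F_\alpha(q_1,q_2)$.

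For $j=1,2$ there are two possibilities. If $\alpha(\ell_j)<\alpha$, then $q_j\in F_{\alpha(\ell_j)+1}\subseteq F_\alpha$. If $\alpha(\ell_j)=\alpha$, then $q_j\in P_\alpha\setminus\{q_3\}$, because $h_\alpha$ is injective. Since $P_\alpha$ is free over $F_\alpha$, it follows that $q_3\notin F$.

On the other hand, $p_1,p_2\in F^2$ by \eqref{eq:field}, so $\lambda$ is defined over $F$. The line $\ell_3$ is also defined over $F$, and it differs from $\lambda$. Hence their common point $p_3$ lies in $F^2$. By \eqref{eq:field} again, $q_3\in F$, a contradiction.
\end{proof}

We can now define our set $X$, which will consist of candidates. By recursion on $\alpha(\ell)$, declare that
\begin{equation}
\label{eq:rule}
p(\ell,i)\in X\iff i+\#\{\text{guests of $\ell$ which belong to }X\}<2.
\end{equation}
Parts (1) and (2) of Lemma~\ref{lemma:guests} show that this is a legitimate recursion.

\begin{proposition}
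$X$ is a two-point set, and it contains a perfect set.
\end{proposition}

\begin{proof}
The candidates on a line $\ell$ are its guests together with $p(\ell,0)$ and $p(\ell,1)$. Suppose $k$ of its guests belong to $X$. Then $k\leq2$ by Lemma~\ref{lemma:guests}(3), and \eqref{eq:rule} puts exactly $2-k$ of the other two points into $X$. So $|X\cap\ell|=2$.

Lines of stage $0$ have no guests, so all candidates of stage $0$ belong to $X$. They form an injective Borel image of a Borel set. This set is uncountable, since $F_0$ contains the range of $\sigma$. It therefore has a perfect subset.
\end{proof}

\subsection{The set is coanalytic}

It remains to compute the complexity of $X$. The point is that \eqref{eq:rule} decides the fate of a candidate by consulting only finitely many others, all of which can be found from the candidate itself.

We need two facts from effective descriptive set theory. First, every element of a finite $\Delta^1_1(x)$ set is $\Delta^1_1(x)$ \cite[4F.1]{moschovakis}. Second, if $Q(x,w)$ is $\Pi^1_1(a)$, then so is $\exists w\in\Delta^1_1(x,a)\,Q(x,w)$ \cite[4D.3]{moschovakis}.

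\begin{proposition}
$X$ is $\Pi^1_1(a)$.
\end{proposition}

\begin{proof}
There is an arithmetical relation $R$ such that, for every $\alpha$,
\[
R(v_\alpha,p,\ell,i)\iff\alpha(\ell)\leq\alpha\ \text{ and }\ p=p(\ell,i).
\]
Indeed, by Lemma~\ref{lemma:stages}(4), $v_\alpha$ lists the reals $v_\beta$ for $\beta\leq\alpha$. Each $v_\beta$ in turn lists its own predecessors, lists the codes of the slim sets making up $F_\beta$, and computes the code of $P_\beta$. From this we can tell arithmetically whether $\alpha(\ell)\leq\alpha$, and if so we can find $v_{\alpha(\ell)}$ and $p(\ell,i)$.

A \term{certificate} for $y\in\R^2$ consists of a real $v$ and a finite list of triples $(p_j,\ell_j,i_j)$, $j\leq k$, with the $p_j$ distinct and $p_0=y$, such that the following hold.
\begin{enumerate}[(a)]
\item $v\in W$, and $R(v,p_j,\ell_j,i_j)$ holds for each $j\leq k$.
\item Whenever $R(v,p,\ell,i)$ holds, $j\leq k$, $p\in\ell_j$ and $\ell\neq\ell_j$, the triple $(p,\ell,i)$ is on the list.
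\item There is a set $J\subseteq\{0,\dots,k\}$ with $0\in J$ such that, for each $j\leq k$,
\[
j\in J\iff i_j+\#\{j'\in J:p_{j'}\in\ell_j\text{ and }\ell_{j'}\neq\ell_j\}<2.
\]
\end{enumerate}
Being a certificate for $y$ is $\Pi^1_1(a)$. So it is enough to show that $y\in X$ if and only if $y$ has a certificate in $\Delta^1_1(y,a)$.

Suppose first that $y$ has a certificate. By (a), $v=v_\alpha$ for some $\alpha$, and every $p_j$ is a candidate of stage at most $\alpha$. Guests of $\ell_j$ have smaller stage than $\ell_j$, so by (b) they all appear on the list. Comparing (c) with \eqref{eq:rule}, an induction on stages shows that $j\in J$ if and only if $p_j\in X$. In particular, $y\in X$.

Conversely, suppose $y=p(\ell,i)\in X$, and let $v=v_{\alpha(\ell)}$. Start a list with $(y,\ell,i)$. Whenever a triple $(p,\lambda,i')$ is on the list, add the triples corresponding to the guests of $\lambda$. Each triple gives rise to at most two more, and these have smaller stage. So by K\"onig's lemma the final list is finite. Together with $v$ it forms a certificate, with $J=\{j:p_j\in X\}$.

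We check that this certificate is $\Delta^1_1(y,a)$. By Lemma~\ref{lemma:digits}(1), applying $\dec$ to one of the coordinates of $y$ gives $\langle v,\ell,i\rangle$. So $v$ and the first triple are $\Delta^1_1(y)$. If $\lambda$ is a line on the list, the triples corresponding to its guests form a finite set which is arithmetical in $(v,\lambda)$. Each of them is therefore $\Delta^1_1(v,\lambda)$. By induction, every triple on the list is $\Delta^1_1(y)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:twopoint}. Slim subsets of $\R$ are null and nowhere dense, so its hypothesis fails as soon as there is a Cohen real or a random real over $L[a]$. Our method therefore says nothing about the following question.

\begin{question}
Is there a coanalytic two-point set in the Cohen model or in the random model? Does $\ZFC$ prove that there is one?
\end{question}


\appendix

\section{Pointwise definable levels of $L[a]$}

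Here we prove Lemma~\ref{lemma:stages}. The argument is standard, and levels of this kind are also the basis of the constructions in \cite{miller}.

Call an ordinal $\gamma$ \term{good} if $(L_\gamma[a],\in,a)$ is a model of $\ZFC^-$ in which every element is definable without parameters. Goodness is absolute for transitive models of $\ZFC^-$ containing $\gamma$ and $a$. If $\gamma$ is good, then the theory of $L_\gamma[a]$ determines an enumeration of $L_\gamma[a]$. Hence $L_\gamma[a]$ is countable in every such model, and $\gamma<\omega_1^{L[a]}$.

\begin{proof}[Proof of Lemma~\ref{lemma:stages}]
We first show that every real of $L[a]$ lies in a good level. If not, the least counterexample $x$ is definable in $(L_{\omega_1^{L[a]}}[a],\in,a)$, which is a model of $\ZFC^-$. The definable elements of this structure form an elementary substructure. By condensation, it collapses to a good level containing $x$, a contradiction.

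It follows that the good ordinals are unbounded in $\omega_1^{L[a]}$. Let $\gamma_\alpha$ be the $\alpha^\text{th}$ good ordinal, let $M_\alpha=L_{\gamma_\alpha}[a]$, and let $v_\alpha$ be the theory of $(M_{\alpha+1},\in,a)$. We have just proved (1). For (2), note that $M_{\alpha+1}$ sees $\gamma_\alpha$ as the largest good ordinal.

For (3), consider a complete consistent theory $v$ in the language $\{\in,\dot a\}$ which contains $\ZFC^-$, ``$\dot a\in\Cantor$'' and ``$V=L[\dot a]$'', and which gives $\dot a$ the same bits as $a$. Such a theory has definable Skolem functions. So it has a unique pointwise definable model, and $v$ computes a presentation of this model. The model is wellfounded exactly when $v$ is the theory of a good level. Thus good levels are determined by their theories, and the set of these theories is $\Pi^1_1(a)$. The set $W$ consists of those which contain the sentence ``there is a largest good ordinal.''

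For (4), every element of $\Cantor\cap M_{\alpha+1}$ is defined by some formula, and $v_\alpha$ records its bits. The theory also records which formulas define reals of $M_\alpha$, and which define one of the $v_\beta$ with $\beta<\alpha$. Running through all formulas, and adding $v_\alpha$ itself to the second list, gives the required enumerations.
\end{proof}

\end{document}
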